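\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{The Anomalous Coupling $\bar tc\gamma$ in Top--Charm--Higgs Production\\ at Muon Colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the flavor-changing vertex $\bar tc\gamma$ through the processes $\mu^+\mu^-\to t\bar ch$ and $t\bar cZ$, whose rates grow with energy. We derive a lower bound on the signal in terms of $BR(t\to c\gamma)$, valid for any chirality of the coupling and any $\bar tcZ$ dipole, and upper bounds on the tree-level annihilation backgrounds. With stated jet-tagging efficiencies, the expected 95\% CL limit on $BR(t\to c\gamma)$ is $1.6\times10^{-7}$ at 10 TeV and $4\times10^{-8}$ at 14 TeV. The projection for a 100 TeV proton collider is $2.4\times10^{-7}$.
\end{abstract}

\maketitle

\section{Introduction}

The Standard Model (SM) predicts a branching ratio of about $5\times10^{-14}$ for $t\to c\gamma$ \cite{SM}. A signal at any accessible rate would therefore point to new interactions of the top quark.

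Han, Whisnant, Young and Zhang \cite{HWYZ} used $b\to s\gamma$ and top-decay data to obtain $BR(t\to c\gamma)<(1.3\text{--}2.2)\times10^{-3}$. They also estimated that the LHC could reach $5\times10^{-6}$. The present LHC limit is $1.51\times10^{-5}$ \cite{CMS}. The strongest projection for the charm channel that we know of is $2.4\times10^{-7}$, for the 100 TeV FCC-hh with 30 ab$^{-1}$ \cite{FCC}. A study of $t\gamma$ production at that machine finds a reach of order $10^{-7}$ for $t\to q\gamma$, $q=u,c$ \cite{Oy}.

At a muon collider, a dipole operator gives a cross section that grows with energy if a Higgs boson is produced at the anomalous vertex. This idea has been used for the flavor-conserving moments of the muon \cite{BP}, the top quark \cite{HLW}, the $\tau$ \cite{tau} and the $b$ quark \cite{Bar}. For flavor-changing couplings the closest work is that of Ak\'e, Bouzas and Larios \cite{ABL}, who found the growth numerically in $t\bar qZ$ production. Without a background analysis for that channel, they estimated a reach corresponding to $BR\simeq3\times10^{-6}$ at 10 TeV for the hypercharge dipole. Other single-top searches at this energy are studied in Refs.~\cite{AF,Senol}, and the $t\bar qh$ final state was used in Ref.~\cite{Alici} to probe a flavor-changing Yukawa coupling.

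Here we develop a search for $\bar tc\gamma$ in events with a top jet, a charm jet and a neutral boson. Its expected limit falls as $1/s^2$. It is comparable to the proton-collider projections at 10 TeV and well below them at 14 TeV. The calculation is analytic, apart from published cross sections for three-boson production, and uses no event simulation.

Section II defines the couplings and recalls the existing constraints. Section III treats the signal, the backgrounds and jet tagging. Section IV gives the sensitivity and discusses its limitations.

\section{Constraints on the anomalous couplings}

At dimension six, the $\bar tc\gamma$ vertex comes from the operators $\bar q\sigma^{\mu\nu}u_R\tilde HB_{\mu\nu}$ and $\bar q\sigma^{\mu\nu}\tau^au_R\tilde HW^a_{\mu\nu}$ \cite{Warsaw}. Their neutral part is
\begin{equation}
\Delta{\cal L}=\Big(1+\frac hv\Big)\sum_{\lambda=L,R}\bar t\,\sigma^{\mu\nu}\big(d^\gamma_\lambda F_{\mu\nu}+d^Z_\lambda Z_{\mu\nu}\big)P_\lambda c+{\rm h.c.},
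\label{L}
\end{equation}
with $v=246$ GeV and four arbitrary complex coefficients. The neutral Goldstone boson couples like $h$, up to a phase. The photon operator of Ref.~\cite{HWYZ} is the case $d_L^\gamma=d_R^\gamma=e\kappa_\gamma/\Lambda$, $d_\lambda^Z=0$.

Let $D=|d_L^\gamma|^2+|d_R^\gamma|^2$. The lowest-order widths are $\Gamma(t\to c\gamma)=Dm_t^3/4\pi$ and $\Gamma(t\to bW)=fm_t^3/16\pi v^2$, where
\[
f=(1-M_W^2/m_t^2)^2(1+2M_W^2/m_t^2)=0.879
\]
for $m_t=172.5$ GeV. Hence
\begin{equation}
BR\equiv BR(t\to c\gamma)=\frac{4v^2D}{f}.
\label{BR}
\end{equation}
Additional decay modes would only lower the branching ratio. In the notation of Ref.~\cite{HWYZ}, $BR\simeq0.055\,\kappa_\gamma^2$ for $\Lambda=1$ TeV, and the LHC limit reads $|\kappa_\gamma|<0.017$.

Low-energy data constrain the coupling of the left-handed charm quark. The right-handed coupling enters $b\to s\gamma$ only with a factor of $m_c$ \cite{Fox,Yuan}, and in a recent global analysis it is constrained mainly by the LHC \cite{KN}. To improve the limit on the total rate one thus needs a probe of both chiralities.

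\section{Top-quark production via anomalous couplings at muon colliders}

We consider $\mu^-(p_1)\mu^+(p_2)$ annihilating into three particles of momenta $k_1,k_2,k_3$, with unpolarized beams. Define $y_{ij}=2k_i\cdot k_j/s$ and $x_i=2E_i/\sqrt s$, so that $y_{12}+y_{13}+y_{23}=1$ and $x_1=1-y_{23}$, and cyclically. We require three separated jets that share the collision energy, with
\begin{equation}
y_{ij}>y=0.05,\qquad \theta_0<\theta_i<180^\circ-\theta_0,\qquad\theta_0=10^\circ ,
\label{cuts}
\end{equation}
where $\theta_i$ is the angle to the beam. At $\sqrt s=10$ TeV every pair mass then exceeds 2.2 TeV. We therefore neglect particle masses and replace longitudinal $W$ and $Z$ bosons by Goldstone bosons \cite{ET}.

For the couplings at this energy we take
\[
g^2=0.39,\qquad g'^2=0.134,\qquad \alpha_s=0.075,\qquad y_t=0.8 .
\]
These give $\alpha=1/126$, $s_W^2=0.256$ and $g_Z^2=g^2+g'^2=0.524$. The integrated luminosity is $10~{\rm ab}^{-1}\times(\sqrt s/10~{\rm TeV})^2$. After averaging over the orientation of the event, the phase-space measures are related by
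\begin{equation}
\frac{d\Phi_3}{\Phi_2}=\frac{s}{16\pi^2}\,dy_{13}\,dy_{23}.
\label{PS}
\end{equation}

\subsection{Signal}

The leading graph for $t(k_1)\bar c(k_2)h(k_3)$ has an $s$-channel photon or $Z$ ending on the four-point vertex of Eq.~(\ref{L}). Graphs in which $h$ is emitted elsewhere change the rate by a relative amount of order $m_t^2/ys$. For muon chirality $\chi$ and charm chirality $\lambda$, the couplings enter as
\begin{equation}
w_{\chi\lambda}=-e\,d_\lambda^\gamma+g_Zg_\chi d^Z_\lambda,\qquad g_L=-\tfrac12+s_W^2,\quad g_R=s_W^2 .
\end{equation}

Write the muon current as $j^\mu=\langle a|\gamma^\mu|a']$, where $(a,a')$ is $(p_1,p_2)$ or $(p_2,p_1)$, and let $q=p_1+p_2$. Since $j\cdot q=0$, the amplitude is, up to a phase and parity conjugation,
\begin{equation}
{\cal M}=\frac{2w}{vs}\,\langle k_1|(\gamma\cdot j)(\gamma\cdot q)|k_2\rangle
=\frac{4w}{vs}\,\langle k_1a\rangle[a'a]\langle ak_2\rangle .
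\end{equation}
Let ${\bf n}$, ${\bf n}_1$, ${\bf n}_2$ be the directions of $a$, $k_1$, $k_2$. Then
\begin{equation}
|{\cal M}|^2=\frac{4|w|^2s}{v^2}\,x_1x_2\,(1-{\bf n}\cdot{\bf n}_1)(1-{\bf n}\cdot{\bf n}_2).
\label{M2}
\end{equation}
The average of the last two factors over ${\bf n}$ is $1+\frac13\cos\theta_{12}$. Using $x_1x_2(1-\cos\theta_{12})=2y_{12}$ and $x_1x_2=y_{12}+y_{13}y_{23}$, we find
\begin{equation}
\overline{|{\cal M}|^2}=\frac{8|w|^2s}{3v^2}\,(y_{12}+2y_{13}y_{23}).
\end{equation}

The two-body process $\mu^+\mu^-\to t\bar c$ follows by dropping $1/v^2$ and setting $y_{12}=1$. Including color, the spin average and both $t\bar c$ and $\bar tc$, its cross section is
\begin{equation}
\sigma_2=\frac1{4\pi}\sum_{\chi,\lambda}|w_{\chi\lambda}|^2 .
\label{s2}
\end{equation}
Equation~(\ref{PS}) now gives
\begin{equation}
\frac{d\sigma_h}{dy_{13}dy_{23}}=\sigma_2\,\frac{s}{16\pi^2v^2}\,(y_{12}+2y_{13}y_{23}),
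\qquad
\sigma_h=\sigma_2\,\frac{s}{64\pi^2v^2}.
\label{sh}
\end{equation}
The same formulas hold for $t\bar cZ$ with a longitudinal $Z$. The distribution has no soft or collinear peaks.

These results can be checked against the Monte Carlo integration of Ref.~\cite{ABL}. With the inputs used there, Eq.~(\ref{s2}) gives 75.3 fb and 49.4 fb for one charge state and a unit coefficient (in TeV$^{-2}$) of the $B$ and $W$ operators, exactly as reported. Their ratio $\sigma(t\bar qZ)/\sigma(t\bar q)$ for the $B$ operator is 2.62 at 10 TeV and 5.11 at 14 TeV. Equation~(\ref{sh}) gives 2.62 and 5.13.

A $Z$ dipole cannot cancel the signal. It drops out of the combination $g_Rw_{L\lambda}-g_Lw_{R\lambda}=-e\,d_\lambda^\gamma/2$, so the Cauchy--Schwarz inequality gives
\begin{equation}
\sum_\chi|w_{\chi\lambda}|^2\ge\frac{e^2|d_\lambda^\gamma|^2}{4(g_L^2+g_R^2)}=\frac{2e^2|d^\gamma_\lambda|^2}{1+(1-4s_W^2)^2}.
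\end{equation}
Combining this with Eqs.~(\ref{BR}), (\ref{s2}) and (\ref{sh}), we obtain
\begin{equation}
\sigma_h=\sigma_Z\ \ge\ \frac{\alpha fs\,BR}{128\pi^2v^4\,[1+(1-4s_W^2)^2]}
=58.7~{\rm pb}\times\Big(\frac{\sqrt s}{10~{\rm TeV}}\Big)^2BR .
\label{main}
\end{equation}
This holds for all chiralities and phases. A $\bar tcg$ coupling does not enter at this order.

To find the acceptance, substitute $y_{ij}=y+(1-3y)z_{ij}$ in Eq.~(\ref{sh}). The fraction of events passing the cut on $y_{ij}$ is
\[
(1-3y)^2\big(1+\tfrac23y-y^2\big)=0.745 .
\]
The angular cut is even in ${\bf n}$, so only the even part of Eq.~(\ref{M2}) matters. This part is proportional to $1+({\bf n}\cdot{\bf n}_1)({\bf n}\cdot{\bf n}_2)$. Its maximum is $(3+\cos\theta_{12})/2$, which is $3/2$ times its mean. Each jet fails the cut for a fraction $1-\cos\theta_0$ of all orientations, so the total loss is at most $\frac92(1-\cos\theta_0)=0.068$. The acceptance therefore satisfies
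\begin{equation}
A\ge0.694 .
\label{acc}
\end{equation}

\subsection{Backgrounds}

The SM does not produce $t\bar ch$ or $t\bar cZ$ at tree level, so the background consists of three-jet events with misidentified jets. The annihilation channels are a quark pair with a transverse gauge boson, a third-generation pair with a Higgs or Goldstone boson, and three electroweak bosons. Scalar emission from lighter quarks is suppressed by Yukawa couplings or by $M_Z^2/ys$, and we neglect it along with CKM mixing. Events with an isolated photon or a single isolated lepton are rejected.

For given chiralities, the Born cross section for $\mu^+\mu^-\to q\bar q$ is $G^2/16\pi s$, where $G=g'^2Y_\mu Y_q+g^2T^3_\mu T^3_q$. The corresponding orientation-averaged squared amplitude is $4G^2/3$. Numerically,
\begin{equation}
\begin{array}{c|rrrr}
G&u_L&d_L&u_R&d_R\\ \hline
\mu_L&-0.1087&0.0863&-0.0447&0.0223\\
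\mu_R&-0.0223&-0.0223&-0.0893&0.0447
\end{array}
\end{equation}
Our luminosity times $1/16\pi s$ is $N_0=7.75\times10^5$. The Born yields are thus $N_u=17260$ for each up-type flavor and $N_d=8090$ for each down-type flavor.

\emph{Transverse bosons.} Let $k_3$ be the boson momentum. For positive boson helicity, the tree amplitude with two massless fermion lines is \cite{MP}
\begin{equation}
{\cal A}=2\sqrt2\,\frac{\langle ab\rangle^2}{\langle p_1p_2\rangle\langle k_1k_2\rangle}\sum_ic_iS_i,
\qquad S_i=\frac{\langle ir\rangle}{\langle ik_3\rangle\langle k_3r\rangle}.
\label{MHV}
\end{equation}
Here $a$ and $b$ are the lepton and quark of negative helicity in the all-outgoing convention, $r$ is an arbitrary reference spinor, and $i$ runs over the four fermions. The coefficient $c_i$ is the coupling of the boson to leg $i$, times the $G$ of the Born process that remains. The formula is exact at any boson energy. It includes the three-boson vertex, whose group factor is a commutator and is absorbed in the $c_i$.

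Adding the conjugate amplitude gives
\begin{equation}
\sum|{\cal A}|^2=\frac{8\,(s_{ab}^2+s_{a'b'}^2)}{s^2y_{12}}\,\Big|\sum_ic_iS_i\Big|^2 ,
\label{A2}
\end{equation}
where $a'$ and $b'$ are the other lepton and quark, and $s_{ab}=2p_a\cdot k_b$.

Choose $r$ opposite to $k_3$ in the center-of-mass frame. Up to a common phase,
\[
S_i=\frac{e^{i\phi_i}\cot(\vartheta_i/2)}{2E_3},
\]
with angles measured about $k_3$. The two muons have opposite azimuths, and so do the two quarks. It follows that
\begin{equation}
\Big|\sum_ic_iS_i\Big|\le c_I\,|S_{p_1}-S_{p_2}|+c_F\,|S_{k_1}-S_{k_2}| ,
\end{equation}
where $c_I$ is the larger $|c_i|$ for the muons and $c_F$ the larger for the quarks. The triangle inequality for the phase-space integral then bounds the number of events, interference included:
\begin{equation}
N\le N_0\sum_{\rm chiralities}\Big(c_I\sqrt{K_I}+c_F\sqrt{K_F}\Big)^2 .
\label{tri}
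\end{equation}
The constants $K_I$ and $K_F$ are the integrals for pure initial- and final-state radiation, which may be taken over any region containing the cuts.

For $K_F$ we drop the angular cut. We have $|S_{k_1}-S_{k_2}|^2=y_{12}/(sy_{13}y_{23})$, and the orientation average of $s_{ab}^2$ is $s^2x_b^2/3$. This yields the usual three-jet integral \cite{EGR},
\begin{align}
K_F&=\frac1{8\pi^2}\int\frac{x_1^2+x_2^2}{y_{13}y_{23}}\,dy_{13}dy_{23}\nonumber\\
&=\frac1{4\pi^2}\int_y^{1-2y}\frac{(1-u)^2}{u}\ln\frac{1-y-u}{y}\,du=0.1096 .
\end{align}

For $K_I$ we keep only the conditions $2y<x<1-y$ and $|z|<\cos\theta_0$, where $x=x_3$ and $z=\cos\theta_3$. Now $|S_{p_1}-S_{p_2}|^2=4/[sx^2(1-z^2)]$. Averaging over the quark directions in the rest frame of the pair turns $s_{ab}^2+s_{a'b'}^2$ into
\[
\frac{s^2}3\Big[1+(1-x)^2-\tfrac12x^2(1-z^2)\Big].
\]
The measure is $d\Phi_3/\Phi_2=sx\,dx\,dz/32\pi^2$. Dropping the negative term, we may take
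\begin{align}
K_I&=\frac1{4\pi^2}\int\frac{1+(1-x)^2}{x(1-x)}\,\frac{dx\,dz}{1-z^2}\nonumber\\
&=\frac{\ln\cot(\theta_0/2)}{2\pi^2}\Big[2\ln\frac{1-y}{2y}+\ln\frac{1-2y}y-1+3y\Big]=0.808 .
\end{align}
If only one muon radiates, the integrand acquires a factor $(1\pm z)^2/4$. The rest of the integrand is even in $z$, so $K_I$ can then be replaced by $K_I/2$.

We apply Eq.~(\ref{tri}) to each boson in turn.
\begin{itemize}
\item For a gluon, $c_I=0$ and $c_F^2=\frac43g_s^2G^2$. This gives $N\le0.138\,N_{u,d}$.
\item For a $Z$, $c_I\le0.256\,g_Z|G|$. Also $c_F\le0.330\,g_Z|G|$ for up-type quarks and $c_F\le0.415\,g_Z|G|$ for down-type quarks. This gives $N\le0.0602\,N_u$ and $N\le0.0707\,N_d$.
\item For a $W$, the quarks are left-handed. With $\mu_L$ only one beam radiates, $c_I=(g/\sqrt2)\,g^2/2$ and $c_F=0.1087\,g/\sqrt2$. With $\mu_R$, $c_I=0$ and $c_F=0.0223\,g/\sqrt2$. The two charges together give $N\le7750$ per generation.
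\end{itemize}

\emph{Higgs and Goldstone bosons.} Let $k_1$ belong to the doublet quark ($t_L$ or $b_L$) and $k_2$ to the singlet top, with Born coefficients $G_L$ and $G_R$. The virtual gauge boson attaches to either quark or to the scalar. For Yukawa coupling $y_t$, the three graphs sum to ${\cal A}=y_t\,j\cdot V/s$, where $V^\mu=\langle\xi|\gamma^\mu|k_3]$ and
\begin{equation}
|\xi\rangle=\frac{G_L|k_1\rangle}{[k_2k_3]}-\frac{G_R|k_2\rangle}{[k_3k_1]}+\frac{(G_R-G_L)|k_3\rangle}{[k_1k_2]} .
\end{equation}
The orientation average of $j^\mu j^{\nu*}$ is $\frac23(q^\mu q^\nu-sg^{\mu\nu})$. The two contractions needed are
\[
-V\cdot V^*=\frac{2(G_Ly_{13}+G_Ry_{23})^2}{y_{13}y_{23}},\qquad
|V\cdot q|^2=\frac{s(G_L-G_R)^2}{y_{12}} .
\]
Without the angular cut, the yield is therefore
\begin{equation}
N=N_0\frac{y_t^2}{16\pi^2}\sum_\chi\int\Big[\frac{(G_Ly_{13}+G_Ry_{23})^2}{y_{13}y_{23}}+\frac{(G_L-G_R)^2}{2y_{12}}\Big]dy_{13}dy_{23}.
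\label{yuk}
\end{equation}
This applies to $t\bar th$, to $t\bar tZ_L$, and to each charge of $t\bar bW_L$. For the neutral bosons, the factor $1/2$ in the squared coupling cancels against the two chirality assignments.

With $\ell=\ln[(1-2y)/y]$, the integrals over the region $y_{ij}>y$ are
\begin{align}
\textstyle\int1&=\tfrac12(1-3y)^2=0.361,\nonumber\\
\textstyle\int y_{13}/y_{23}&=\tfrac12(1-2y)\ell-\tfrac34(1-y)(1-3y)=0.695,\\
\textstyle\int1/y_{12}&=(1-2y)\ell-(1-3y)=1.751 .\nonumber
\end{align}
We find at most 88 events each for $t\bar th$ and $t\bar tZ_L$, and 189 for the two charges of $t\bar bW_L$.

\emph{Three bosons.} We bound these channels by their total cross sections without cuts. At 10 TeV the lowest-order values for $WWZ$, $WWh$, $ZZZ$, $ZZh$ and $Zhh$ are 9.61, 0.213, 0.0857, 0.0146 and 0.0061 fb, respectively \cite{Bredt}.

Table~\ref{T2} collects all the bounds.

\subsection{Tagging effects}

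We ask for one top jet ($T$), one charm jet ($C$) and one neutral boson ($X$). No detector yet exists at this energy, so the tagging probabilities in Table~\ref{T1} are assumptions. Where possible they follow earlier muon-collider studies.

Reference~\cite{GMW} uses the following working points:
\begin{itemize}
\item a top tagger that accepts 60\% of tops and 4\% of other quarks;
\item a $b$ tag that accepts 80\%, 10\% and 1\% of $b$, $c$ and light jets;
\item a charm tag that accepts 50\%, 10\% and 2\% of $c$, $b$ and light jets.
\end{itemize}
We adopt their charm tag. Our $T$ tag requires both their top tag and a $b$ tag, treated as independent. We raise the resulting light-jet rate from 0.0004 to 0.002 to allow for $g\to b\bar b$.

The $X$ tag accepts 50\% of boosted $b\bar b$ decays, as in Ref.~\cite{Heff}, and 90\% of $Z\to e^+e^-,\mu^+\mu^-$ decays. It need not distinguish $h$ from $Z$. The remaining entries of the table are our own choices. In particular we let 1\% of tops pass as charm jets, where Ref.~\cite{GMW} takes zero.

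An event containing particles $(i,j,k)$ is selected with probability
\begin{equation}
P=\sum\epsilon_i^T\epsilon_j^X\epsilon_k^C ,
\end{equation}
summed over the six assignments of the tags. The backgrounds in Table~\ref{T2} add up to
\begin{equation}
B\le6.0 .
\label{B}
\end{equation}
For the signal we keep only the correct assignment, whose probability summed over $h$ and $Z$ is $0.48\times0.5\times(0.29+0.135)=0.102$. Equations~(\ref{main}) and (\ref{acc}) then give
\begin{equation}
S\ge4.15\times10^7\,\Big(\frac{\sqrt s}{10~{\rm TeV}}\Big)^4BR .
\label{S}
\end{equation}
Within the cuts (\ref{cuts}), every background cross section scales as $1/s$ while the luminosity scales as $s$. Equation~(\ref{B}) therefore also holds at higher energies, for fixed couplings and tagging rates.

\section{Discussions and Summary}

We set limits with the CL$_s$ prescription \cite{Read}, taking the observed count to equal the background. The excluded signal $S_{95}$ solves
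\begin{equation}
e^{-S_{95}}\sum_{n\le B}\frac{(S_{95}+B)^n}{n!}=0.05\sum_{n\le B}\frac{B^n}{n!}.
\end{equation}
For $B=6$, 18 and 60 this gives $S_{95}=6.7$, 10.2 and 17.0. With Eqs.~(\ref{B}) and (\ref{S}), the expected 95\% CL limit is
\begin{equation}
BR(t\to c\gamma)<1.6\times10^{-7}\,\Big(\frac{10~{\rm TeV}}{\sqrt s}\Big)^4 .
\label{result}
\end{equation}
At 10 TeV this corresponds to $|\kappa_\gamma|<1.7\times10^{-3}$, or $\Lambda/\kappa_\gamma\simeq600$ TeV. The LHC estimate of Ref.~\cite{HWYZ} was 100 TeV. A branching ratio at the present LHC limit would give about 600 events.

To isolate the gain from the new final state, we repeat the analysis for two-body $t\bar c$ production with the same $T$ and $C$ tags. At 10 TeV, Eq.~(\ref{s2}) with $d^Z_\lambda=0$ gives $S=5.4\times10^7\,BR$. Within the angular cut, the $t\bar t$, $c\bar c$, $b\bar b$ and light-quark backgrounds contribute 162, 67, 51 and 3 events. Then $S_{95}=35$, and the limit is $6.5\times10^{-7}$ even with no systematic error. The three-body search is better by a factor of 4 at 10 TeV and 8 at 14 TeV. Table~\ref{T3} lists the results and shows the effect of larger backgrounds.

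Equations~(\ref{main}), (\ref{acc}), (\ref{tri}) and (\ref{yuk}) are tree-level results in the high-energy limit. Equation~(\ref{result}) is a projection, and it rests on three further assumptions.
\begin{enumerate}
\item The detector performs as in Table~\ref{T1}. We also assume that requiring the three jets to carry most of the collision energy removes vector-boson fusion and beam-induced events. We have not computed those backgrounds.
\item Higher orders, including the running of the dipoles between $m_t$ and $\sqrt s$, are omitted. For $WWh$ and $WWZ$ production the electroweak corrections are about $-40\%$ at 10 TeV and $-45\%$ at 14 TeV \cite{Bredt}. The same reduction of our signal and background would raise the limits by 40--50\%.
\item The new particles are heavier than $\sqrt s$, and four-fermion $\mu\mu tc$ operators are absent. Such operators would appear first in two-jet events. At the limit (\ref{result}), the dimension-six coefficient $\sqrt{2D}/v$ equals $0.44/s$. This is well within unitarity, but it calls for a strongly coupled origin. The two-body search needs a still larger coefficient.
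\end{enumerate}

In summary, $t\bar ch$ and $t\bar cZ$ production measure the $\bar tc\gamma$ coupling for either chirality, and a $Z$ dipole cannot hide the signal. At 10 TeV the projected limit is 30 times below the LHC estimate of Ref.~\cite{HWYZ} and 1.5 times below the FCC-hh projection of Ref.~\cite{FCC}. The latter margin is no larger than the omitted corrections. At 14 TeV the limit is $4\times10^{-8}$, about six times below the FCC-hh value. It remains below that value if the background is ten times our bound, or if the rates are reduced by 45\%.

\begin{table}[htb]
\caption{Assumed tagging probabilities, with branching ratios included. Here $j$ denotes $u$, $d$, $s$ or a gluon.}
\label{T1}
\begin{tabular}{c|ccccccc}
 & $t$ & $h$ & $Z$ & $W$ & $b$ & $c$ & $j$\\ \hline
$\epsilon^T$ & 0.48 & 0.04 & 0.01 & 0.002 & 0.032 & 0.004 & 0.002\\
$\epsilon^X$ & 0.01 & 0.29 & 0.135 & 0.002 & 0.01 & 0.01 & 0.01\\
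$\epsilon^C$ & 0.01 & 0.01 & 0.01 & 0.01 & 0.1 & 0.5 & 0.02
\end{tabular}
\end{table}

\begin{table}[htb]
\caption{Upper bounds $N$ on the tree-level background yields within the cuts, selection probabilities $P$, and selected events. Here $q=u,d,s$, and conjugate states are included. The last column sums to 6.0.}
\label{T2}
\begin{tabular}{l|r|c|c}
Process & $N$ & $P$ & $NP$\\ \hline
$t\bar tg$ & 2380 & $2.9\times10^{-4}$ & 0.69\\
$b\bar bg$ & 1120 & $8.1\times10^{-5}$ & 0.09\\
$c\bar cg$ & 2380 & $6.2\times10^{-5}$ & 0.15\\
$q\bar qg$ & 4610 & $2.4\times10^{-6}$ & 0.01\\ \hline
$t\bar tZ$ & 1130 & $1.4\times10^{-3}$ & 1.57\\
$b\bar bZ$ & 575 & $8.9\times10^{-4}$ & 0.51\\
$c\bar cZ$ & 1040 & $6.4\times10^{-4}$ & 0.67\\
$q\bar qZ$ & 2190 & $1.5\times10^{-5}$ & 0.03\\
$t\bar th$ & 88 & $2.9\times10^{-3}$ & 0.25\\ \hline
$t\bar bW$ & 7940 & $1.5\times10^{-4}$ & 1.19\\
$c\bar sW$ & 7750 & $1.3\times10^{-5}$ & 0.10\\
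$u\bar dW$ & 7750 & $1.4\times10^{-6}$ & 0.01\\ \hline
$WWZ$ & 96100 & $5.9\times10^{-6}$ & 0.57\\
$WWh$ & 2130 & $1.3\times10^{-5}$ & 0.03\\
$ZZZ$ & 857 & $8.1\times10^{-5}$ & 0.07\\
$ZZh$ & 147 & $1.9\times10^{-4}$ & 0.03\\
$Zhh$ & 61 & $4.0\times10^{-4}$ & 0.02
\end{tabular}
\end{table}

\begin{table}[htb]
\caption{Expected 95\% CL limits on $BR(t\to c\gamma)$ at lowest order. The 30 TeV column assumes that the tagging rates persist at that energy. The FCC-hh projection is $2.4\times10^{-7}$ \cite{FCC}.}
\label{T3}
\begin{tabular}{l|ccc}
$\sqrt s$ & 10 TeV & 14 TeV & 30 TeV\\
Luminosity (ab$^{-1}$) & 10 & 19.6 & 90\\ \hline
$t\bar ch+t\bar cZ$ & $1.6\times10^{-7}$ & $4.2\times10^{-8}$ & $2.0\times10^{-9}$\\
\quad background $\times3$ & $2.5\times10^{-7}$ & $6.4\times10^{-8}$ & $3.0\times10^{-9}$\\
\quad background $\times10$ & $4.1\times10^{-7}$ & $1.1\times10^{-7}$ & $5.1\times10^{-9}$\\ \hline
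$t\bar c$, same tags & $6.5\times10^{-7}$ & $3.3\times10^{-7}$ & $7.2\times10^{-8}$
\end{tabular}
\end{table}

\end{document}
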